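\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\load}{\mathrm{load}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{The second term of cycle saturation numbers\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(G,C_m)$ is the smallest size of a maximal $C_m$-free spanning subgraph of $G$. For constant $p\in(0,1)$ and $m\ge5$, it is known that whp $\sat(G(n,p),C_m)=n+\Theta(n/\ln n)$. We find the asymptotics of the second term for all $m\ge20$: whp
$$\sat(G(n,p),C_m)=n+(1+o(1))\frac{n}{2(m-7)\log_{1/(1-p)}n}.$$
We also solve the cases $m=5$ and $m=6$, in which the factor $\frac1{m-7}$ is replaced by $\max\{\frac{2+p}{4},p\}$ and $\max\{\frac34,\frac{1+p^5}{2}\}$ respectively. For $7\le m\le19$, the second term is determined up to a factor of $2$.
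\end{abstract}

\section{Introduction}

Let $G$ and $F$ be graphs. A spanning subgraph $H\subseteq G$ is \textit{$F$-saturated in $G$} if it contains no copy of $F$, while $H+e$ contains one for every $e\in E(G)\setminus E(H)$. The least number of edges in such a subgraph is denoted by $\sat(G,F)$. The study of $\sat(n,F):=\sat(K_n,F)$ goes back to Zykov \cite{Zyk} and to Erd\H{o}s, Hajnal and Moon \cite{EHM}.

For the cycle $C_m$, the value of $\sat(n,C_m)$ was found by Ollmann \cite{Oll} when $m=4$ and by Chen \cite{Chen} when $m=5$. Lan, Shi, Wang and Zhang \cite{LSWZ} proved that $\sat(n,C_6)=\frac43n+O(1)$. For fixed $m\ge7$, F\"uredi and Kim \cite{FK} obtained the bounds
$$n+\frac{n}{m+2}-O(1)\le\sat(n,C_m)\le n+\frac{n}{m-4}+O(1).$$
Mohammadian, Poursoltani and Tayfeh-Rezaie \cite{MPT} showed that the upper bound is tight for even $m\ge28$.

\medskip
Let $G(n,p)$ be the random graph on $[n]=\{1,\ldots,n\}$ whose edges appear independently with probability $p$. Throughout the paper $p\in(0,1)$ and $m$ are fixed, and \textit{whp} means ``with probability tending to $1$ as $n\to\infty$''. We put
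$$L=\log_{\frac1{1-p}}n,\qquad N=\frac{n}{2L}.$$
Saturation in $G(n,p)$ was first considered by Kor\'andi and Sudakov \cite{KS}, who proved that whp $\sat(G(n,p),K_m)=(1+o(1))nL$ for $m\ge3$. Stars were treated in \cite{MT,DZ}, bipartite graphs in \cite{MMTZ} and general graphs in \cite{DHZ}. For cycles, Demidovich, Skorkin and Zhukovskii \cite{DSZ} proved that, for every $m\ge5$, whp
\begin{equation}\label{old}
n+(1-o(1))\frac{N}{2(m-1)}\le\sat(G(n,p),C_m)\le n+(1+o(1))N.
\end{equation}
They also remarked, without proof, that the second term on the right can be multiplied by $\frac{m-3}{m-2}$. As far as we know, these are the best bounds to date. Their second terms differ by a factor of about $2m$.

Our first result closes this gap for all long cycles.

\begin{theorem}\label{th1}
Let $p\in(0,1)$ be fixed. For every $m\ge20$, whp
$$\sat(G(n,p),C_m)=n+(1+o(1))\frac{n}{2(m-7)\log_{\frac1{1-p}}n}.$$
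\end{theorem}

As in \cite{DSZ}, the upper bound comes from a small core to which about $N$ independent sets of size about $2L$ are attached as leaves. Our core consists of copies of one gadget glued at a root, as in the constructions of Barefoot et al.\ \cite{Bar}. The gadget is mostly made of parallel paths, an idea taken from \cite{FK}. The new ingredient is that the leaves hang alternately at distances $1$ and $2$ from these paths, which allows every inner vertex of a path to carry its own independent set.

For the lower bound, a counting argument shows that a sparse saturated subgraph has $(1-o(1))N$ vertices in distinct pendant trees that are pairwise joined by paths of length $m-1$. The main work is a deterministic inequality (Lemma \ref{main}): on average, an edge outside a spanning tree can serve at most $m-7$ of these vertices.

The second result settles the two shortest cycles covered by \eqref{old}. Here the coefficient of $N$ depends on $p$, and it changes its form at $p=2/3$ and $p=2^{-1/5}$ respectively.

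\begin{theorem}\label{th2}
Let $p\in(0,1)$ be fixed. Whp
\begin{align*}
\sat(G(n,p),C_5)&=n+\left(\max\left\{\frac{2+p}{4},\,p\right\}+o(1)\right)N,\\
\sat(G(n,p),C_6)&=n+\left(\max\left\{\frac34,\,\frac{1+p^5}{2}\right\}+o(1)\right)N.
\end{align*}
\end{theorem}

The dependence on $p$ is caused by the edges of $G(n,p)$ between the leaves and a few central vertices. In particular, the factor $\frac{m-3}{m-2}$ announced in the arXiv version of \cite{DSZ} cannot be attained when $m=5$, $p>2/3$, or when $m=6$, $p>2^{-1/5}$.

We do not determine the constant for $7\le m\le19$. In this range our third result improves both sides of \eqref{old} and leaves a factor of at most $2$.

\begin{theorem}\label{th3}
Let $p\in(0,1)$ be fixed and $7\le m\le19$. Put $\rho_7=\rho_8=2$, $\rho_9=3$, $\rho_{12}=4$, and $\rho_m=m-7$ for the other $m$. Then whp
$$n+(1-o(1))\frac{N}{2\lfloor (m-3)/2\rfloor}\le\sat(G(n,p),C_m)\le n+(1+o(1))\frac{N}{\rho_m}.$$
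\end{theorem}

Thus the formula of Theorem \ref{th1} fails for $m=8$ and $m=9$, so some restriction on $m$ is necessary there.

The paper is organized as follows. Section \ref{prelim} collects the properties of $G(n,p)$ that we need. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s1}, \ref{s2} and \ref{s3} respectively.

\section{Preliminaries}\label{prelim}

We write $e(H)$ for the number of edges of $H$. The length of a path is its number of edges. Two vertices are \textit{linked} in $H$ if they are joined by a path of length exactly $m-1$. So a $C_m$-free spanning subgraph $H\subseteq G$ is saturated if and only if the ends of every edge in $E(G)\setminus E(H)$ are linked in $H$.

\begin{lemma}\label{standard}
There is an integer $\alpha=(2-o(1))L$ such that whp, in $G(n,p)$,
\begin{enumerate}
\item for every $j\le5$, any $j$ vertices have $(p^j+o(1))n$ common neighbors;
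\item every independent set has at most $2L$ vertices;
\item every set of at least $n/\ln^2n$ vertices contains an independent set of size $\alpha$.
\end{enumerate}
\end{lemma}

The first item follows from Chernoff's bound and the second from the first moment method. The third is due to Bollob\'as \cite{Bol}; see also \cite[Chapter 7]{JLR}.

\begin{lemma}\label{count}
Whp every $C_m$-saturated subgraph of $G(n,p)$ with at most $n+N$ edges has at most $nL+O(n)$ unlinked pairs of vertices.
\end{lemma}

\begin{proof}
The number of graphs on $[n]$ with at most $n+N$ edges does not exceed $(2n)^{n+N}=n^ne^{O(n)}$. Suppose that such a graph has at least $nL+Cn$ pairs that are neither adjacent nor linked. It can be saturated in $G(n,p)$ only if none of these pairs is an edge of $G(n,p)$, which has probability at most $n^{-n}(1-p)^{Cn}$. For a large constant $C$, the union bound finishes the proof.
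\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s1}

\subsection{Lower bound}\label{lower}

The following setup is valid for every $m\ge5$. Let $n$ be large, let $G$ have the properties from Lemmas \ref{standard} and \ref{count}, and let $H$ be $C_m$-saturated in $G$. In all our lower bounds we may assume that $e(H)\le n+N$.

We begin by pruning $H$, as in \cite{DSZ}. Any two vertices have a common neighbor in $G$, so $H$ has diameter at most $2m-2$. Delete vertices of degree $1$ other than the vertex $1$ for as long as possible, and call the resulting graph $F$. Then $e(F)-|V(F)|=e(H)-n$, and every path of $H$ with both ends in $F$ lies in $F$. A breadth-first tree of $F$ rooted at $1$ misses at most $N+1$ edges of $F$, and each of its non-root leaves is incident to one of them. Hence $|V(F)|=O(N)$.

Every deleted vertex lies in a tree hanging from a vertex of $F$, which we call its \textit{foot}. The children of a vertex in such a tree are pairwise non-adjacent and unlinked in $H$. They are therefore independent in $G$, and there are at most $2L$ of them. In particular, each hanging tree has at most $(2L)^{2m}$ vertices.

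Let $X$ consist of the vertex $1$ and all vertices of degree greater than $n^{1/(10m)}$ in $H$. Then $X\subseteq V(F)$ and $|X|=O(n^{1-1/(10m)})=o(N)$. Call a pair of vertices \textit{good} if it is linked by a path that meets $X$, and \textit{bad} otherwise.

\begin{claim}\label{bad}
There are at most $n^{1.1}$ bad pairs. Fewer than $n^{2/3}$ vertices are at distance greater than $\frac{m-1}2$ from $X$ in $H$.
\end{claim}

\begin{proof}
The graph $H-X$ has at most $n^{1+(m-1)/(10m)}$ paths of length $m-1$, so Lemma \ref{count} gives the first statement. The second follows because any two such distant vertices form a bad pair.
\end{proof}

Call a deleted vertex \textit{regular} if its foot is not in $X$ and its distance from $X$ is at most $\frac{m-1}2$. By the above, $n-o(n)$ vertices are regular. By Lemma \ref{count}, the graph of unlinked pairs of regular vertices has average degree at most $(2+o(1))L$. Tur\'an's theorem now gives $(1-o(1))N$ pairwise linked regular vertices. Their feet are distinct, since the only path between two regular vertices with a common foot has length at most $m-3$. Let $T$ be the set of these feet. For $x\in T$, let $h(x)$ be the distance from $x$ to the chosen vertex with foot $x$. Then $F,X,T,h$ satisfy the assumptions of the next lemma.

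\begin{lemma}\label{main}
Let $m\ge5$ and let $F$ be a connected $C_m$-free graph. Let $X\ne\varnothing$ be a set of vertices such that all vertices outside $X$ have degree at least $2$, and let $d(v)$ be the distance from $v$ to $X$. Suppose that $T\subseteq V(F)\setminus X$ and $h:T\to\{1,2,\ldots\}$ satisfy
\begin{enumerate}
\item[\rm(T1)] $d(x)+h(x)\le\frac{m-1}2$ for all $x\in T$;
\item[\rm(T2)] any distinct $x,y\in T$ are joined by a path of length $m-1-h(x)-h(y)$.
\end{enumerate}
Put $\kappa=e(F)-|V(F)|+|X|$. Then $|T|\le2\lfloor\frac{m-3}2\rfloor\kappa$. If $m\ge20$, then
$$|T|\le(m-7)\kappa+25|X|.$$
\end{lemma}

In our situation $\kappa=e(H)-n+o(N)$. So, for $m\ge20$, we get $e(H)\ge n+(1-o(1))\frac{N}{m-7}$, which is the lower bound in Theorem \ref{th1}. It remains to prove the lemma.

\medskip
\noindent\textbf{Proof of Lemma \ref{main}.}
We call $d(v)$ the \textit{depth} of $v$, the elements of $T$ \textit{terminals}, and $h(x)$ the \textit{height} of $x$. A terminal is \textit{low} if its height is $1$, and \textit{tall} otherwise. By (T1), terminals have depth between $1$ and $D:=\lfloor\frac{m-3}2\rfloor$.

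For every $v\notin X$, choose a parent among its neighbors of depth $d(v)-1$. This defines a spanning forest rooted at $X$. The $\kappa$ remaining edges are called \textit{chords}. A chord $g=uv$ has two \textit{rays}, namely the forest paths from $u$ and from $v$ down to $X$. Rays are counted with multiplicity, one for each end of each chord. The \textit{span} of $g$ is $\spn(g)=d(u)+d(v)+1$. Since the depths of adjacent vertices differ by at most $1$,
\begin{equation}\label{span}
\text{a $y$--$y'$ path containing $g$ has length at least }\spn(g)-d(y)-d(y').
\end{equation}
By the degree assumption, every vertex outside $X$ lies on a ray. A ray contains at most $D$ terminals, so $|T|\le2D\kappa$.

From now on $m\ge20$. Then $D\ge8$, and $D\ge9$ if $m$ is odd. A chord is \textit{short} if its span is at most $m-6$, and \textit{long} otherwise. Let $Z$ consist of $X$ and the vertices on the rays of short chords. Let $r(v)$ be the first vertex of $Z$ on the forest path from $v$ to $X$. Once the long chords are deleted, the vertices outside $Z$ form trees hanging from $Z$. This gives the following fact.
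\begin{enumerate}
\item[(F)] Let $\Pi$ be a $y$--$y'$ path without long chords. If $r(y)=r(y')$, then $\Pi$ is the forest path between $y$ and $y'$. Otherwise $\Pi$ descends in the forest from $y$ to $r(y)$, goes to $r(y')$ using at least one edge, and ascends in the forest to $y'$.
\end{enumerate}

Let every terminal outside $Z$ divide a unit weight equally among the rays containing it. All these rays belong to long chords. For a long chord $e$, let $\load(e)$ be the total weight received by its two rays. Call $e$ \textit{heavy} if $\load(e)>m-7$. We have
\begin{equation}\label{total}
|T|\le\sum_{g\text{ short}}(\spn(g)-1)+\sum_{e\text{ long}}\load(e).
\end{equation}
We will show that almost all of the excess load of heavy chords can be moved to short chords.

A vertex outside $Z$ is \textit{private} if it lies on exactly one ray. A private vertex has degree $2$, since each of its children and each chord incident to it gives a different ray through it. Let $e$ be a heavy chord. Follow its two rays down to their first non-private vertices $z$ and $z'$. The traversed edges together with $e$ form the \textit{thread} $P$ of $e$. It is a $z$--$z'$ path (a cycle if $z=z'$) whose inner vertices are private. By terminals of $P$ we always mean inner vertices. Let $\ell$ be the length of $P$, let $\nu$ be the number of its inner vertices that are not terminals, and put
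\begin{gather*}
r=r(z),\qquad r'=r(z'),\qquad a=d(z)-d(r),\qquad a'=d(z')-d(r'),\\
s=a+a',\qquad\delta=d(r)+d(r').
\end{gather*}
A non-private vertex gives at most $\frac12$ to a ray, so
\begin{equation}\label{load1}
m-7<\load(e)\le\ell-1-\nu+s/2.
\end{equation}
If $d(z)\ge D$, then $\load(e)\le\frac32D\le2D-4\le m-7$. Hence $d(z)<D$, and likewise $d(z')<D$. A \textit{gap} of the ray through $z$ is an integer in $(d(z),D]$ that is not the depth of a terminal on this ray. Gaps of the other ray are defined in the same way. If $\gamma$ is the total number of gaps of the two rays, then
\begin{equation}\label{load2}
\load(e)\le2D-\delta-s/2-\gamma.
\end{equation}
As $e$ is heavy, it follows that
\begin{equation}\label{budget}
2\delta+s+2\gamma\le7\ \text{ for odd }m,\qquad 2\delta+s+2\gamma\le5\ \text{ for even }m.
\end{equation}
The next three claims describe the thread of an arbitrary heavy chord $e$.

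\begin{claim}\label{forbid}
Two terminals at distance $3$ along $P$ are not both low. Two terminals at distance $4$ along $P$ do not have heights $1$ and $2$.
\end{claim}

\begin{proof}
Otherwise, if $c\in\{3,4\}$ is the distance, (T2) gives a path of length $m-c\ne c$ between the two terminals. The inner vertices of $P$ have degree $2$, so this path and the segment of $P$ between the terminals form a $C_m$.
\end{proof}

\begin{claim}\label{shape}
We have $r\ne r'$, $\;m-5+\nu\le\ell+s\le m-4$ and $s+2\nu\le3$. The heights of two consecutive terminals of $P$ sum to at most $4-\nu$.
\end{claim}

Here and below, \textit{consecutive} terminals are terminals at consecutive vertices of $P$.

\begin{proof}
First we find four consecutive terminals of $P$ on one ray. By \eqref{budget}, one of the rays, say the ray through $z$, has $\gamma_0$ gaps with $d(z)+2\gamma_0\le3$ for odd $m$ and $d(z)+2\gamma_0\le2$ for even $m$. If $\gamma_0=0$, it has $D-d(z)\ge5$ consecutive terminals. If $\gamma_0=1$, there is only one gap among $D-d(z)\ge8$ depths. In both cases we get consecutive terminals $x_1,x_2,x_3,x_4$. By Claim \ref{forbid}, $x_1$ or $x_4$ is tall.

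Let $x,y$ be two of $x_1,\ldots,x_4$, or any two consecutive terminals of $P$, and let $c$ be their distance along $P$. Then $h(x)+h(y)\ge c$. By (T1), the path given by (T2) has length at least $d(x)+d(y)>c$. So it leaves $P$ through both ends and contains a $z$--$z'$ path $\Pi$ (trivial if $z=z'$) of length
\begin{equation}\label{outer}
t=m-1-\ell-\bigl(h(x)+h(y)-c\bigr)\le m-1-\ell.
\end{equation}
Suppose that $\Pi$ contains a long chord. Then $t\ge m-5-s-\delta$ by \eqref{span}, so $\ell\le4+s+\delta$. Now \eqref{load1} gives $m<10+\frac32(2\delta+s)$. By \eqref{budget}, this means $m<20.5$ for odd $m$ and $m<17.5$ for even $m$, a contradiction. Thus (F) applies to $\Pi$.

If $r=r'$, then $\Pi$ is the forest path, so $h(x)+h(y)-c$ is the same for all pairs under consideration. Comparing $x_1,x_2$ with $x_1,x_3$, we get $h(x_3)=h(x_2)+1$. Comparing $x_2,x_4$ with $x_3,x_4$, we get $h(x_2)=h(x_3)+1$. Hence $r\ne r'$, and $t\ge s+1$.

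By \eqref{outer}, the heights of consecutive terminals now sum to at most $m-1-\ell-s$. One such sum is at least $3$, so $\ell+s\le m-4$. On the other hand, $\ell+s>m-6+\nu+s/2$ by \eqref{load1}. These inequalities imply the remaining statements.
\end{proof}

\begin{claim}\label{mark}
The ends of $P$ can be named so that $d(r)\le1$, $d(z)\le2$, and $P$ has a tall terminal $x$ whose distance $j$ from $z$ along $P$ satisfies
$$j\ge3,\qquad d(z)+j+h(x)\le9,\qquad\ell-j\ge m-11.$$
Moreover, $\load(e)\le m-5$, and $\load(e)\le m-6$ if $d(r)=1$.
\end{claim}

\begin{proof}
Number the inner vertices of $P$ by $1,\ldots,\ell-1$, starting from either end. Then
\begin{enumerate}
\item[$(*)$] if $i,i+1,i+3,i+4$ are terminals, then $i$ or $i+1$ is tall.
\end{enumerate}
Indeed, otherwise Claim \ref{forbid} gives $h(i+3)\ge2$ and $h(i+4)\ge3$, contrary to Claim \ref{shape}.

Name the ends so that $2d(r)+a\le2d(r')+a'$, and number the vertices from $z$. By \eqref{budget}, $d(r)\le1$. By Claim \ref{shape} and \eqref{load1}, $\nu\le1$ and $\load(e)\le m-5$.

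\textit{Case $\nu=0$.} Since $s\le3$, \eqref{load1} gives $\ell\ge m-7$. We claim that
\begin{equation}\label{load3}
\load(e)\le m-4-\delta-s/2.
\end{equation}
This follows from \eqref{load2} unless $m$ is odd and $\gamma=0$. In that case both rays reach depth $D$, and they contain no deeper vertex because $\nu=0$. So the ends of $e$ are consecutive terminals of depth $D$, and both are low by (T1). All the $\ell-1\ge12$ inner vertices are terminals, so this contradicts $(*)$ for one of the two numberings.

By \eqref{load3}, $2\delta+s\le5$, whence $d(z)\le2d(r)+a\le2$. By $(*)$, there is a tall terminal with $j\in\{3,4\}$, and its height is at most $3$ by Claim \ref{shape}. It satisfies the required inequalities. If $d(r)=1$, then $2\delta+s\ge4$, and \eqref{load3} gives $\load(e)\le m-6$.

\textit{Case $\nu=1$.} Now $s\le1$ and $\ell=m-4-s\ge m-5$. Hence $d(z)\le2$, and $\load(e)\le m-6$ by \eqref{load1}. Every terminal among $3,\ldots,6$ is next to another terminal, so its height is at most $2$.

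If $3,4,6,7$ are all terminals, take $j\in\{3,4\}$ by $(*)$. This covers the case $d(z)=2$. Indeed, then $d(r)=a=1$ and $2\delta+s\ge6$. By \eqref{budget}, $m$ is odd and $\gamma=0$, so the first $D-2\ge7$ inner vertices are terminals.

Otherwise $d(z)\le1$, and either $3,6$ are both terminals or $4,5,7,8$ are all terminals. Claim \ref{forbid} or $(*)$ gives a tall terminal with $3\le j\le6$, which is as required.
\end{proof}

For every heavy chord, fix the naming of the ends and the terminal $x$ given by Claim \ref{mark}. Call $r$ the \textit{base} of the chord and $i=a+j\in\{3,\ldots,7\}$ its \textit{index}. Its \textit{origin} is the vertex of $X$ in the same tree of the forest as $r$. The data of a second heavy chord $\bar e$ will carry bars.

\begin{claim}\label{pair}
Let $e\ne\bar e$ be heavy chords with the same origin and the same index $i$, such that $d(r)=d(\bar r)$, $r'\ne\bar r$ and $\bar r'\ne r$. Then $r\ne\bar r$, and $r$ or $\bar r$ lies on a ray of a chord of span at most $m-3-2i$.
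\end{claim}

\begin{proof}
By (T2), there is an $x$--$\bar x$ path of length $\lambda=m-1-h(x)-h(\bar x)\le m-5$. The two threads have no common private vertex. So this path runs along $P$ to some $y\in\{z,z'\}$, follows a possibly trivial path $\Pi$ to some $\bar y\in\{\bar z,\bar z'\}$, and runs along $\bar P$ to $\bar x$.

If $y=z'$ and $\bar y=\bar z'$, then $\lambda\ge2(m-11)>m-5$, which is impossible.

Let $y=z'$ and $\bar y=\bar z$. We have $\ell-j\ge9>d(z')$ by \eqref{budget}, and $\bar\jmath>d(\bar z)$. So a long chord on $\Pi$ would give $\lambda>m-5$ by \eqref{span}. Hence (F) applies. Since $r'\ne\bar r$ and $\bar a+\bar\jmath=a+j$, it gives
$$\lambda\ge(\ell-j)+a'+1+\bar a+\bar\jmath=\ell+s+1\ge m-4,$$
which is again impossible. The case $y=z$, $\bar y=\bar z'$ is symmetric.

Thus $y=z$ and $\bar y=\bar z$. As $j>d(z)$ and $\bar\jmath>d(\bar z)$, the path $\Pi$ has no long chord by \eqref{span}. If it had no chord at all, its length would be at most $d(z)+d(\bar z)$, and Claim \ref{mark} would give $m-1\le9+9$. So $\Pi$ contains a chord, and $r\ne\bar r$ by (F). Therefore $r$ and $\bar r$ are children of the common origin.

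By (F), all chords of $\Pi$ lie on an $r$--$\bar r$ subpath of length at most $m-5-2i$. By \eqref{span}, their spans are at most $m-3-2i$. Consider the part of this subpath before its first chord and the part after its last chord. These are disjoint forest paths, so one of them avoids the origin. That part consists of descendants of $r$ or of $\bar r$ respectively, and so this vertex lies on a ray of the corresponding chord.
\end{proof}

We can now finish the count. Since $r'\ne r$ for every heavy chord, Claim \ref{pair} shows that a heavy chord is determined by its base and its index. In particular, at most $5|X|$ heavy chords have their base in $X$. The load of each of them exceeds $m-7$ by at most $2$.

Every other heavy chord has a base of depth $1$ and load at most $m-6$. If its index is $i$ and its base lies on a ray of a chord $g$ with $\spn(g)\le m-3-2i$, \textit{assign} it to one such $g$. Note that $g$ is short.

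For a given origin and index, at most three chords with bases of depth $1$ are unassigned. Indeed, four such chords would have distinct bases, so at most four of their six pairs would violate the condition $r'\ne\bar r$, $\bar r'\ne r$. Claim \ref{pair} applied to another pair gives a contradiction. Hence at most $15|X|$ heavy chords with bases of depth $1$ are unassigned.

Finally, the rays of a short chord $g$ contain at most two vertices of depth $1$, and the chords assigned to $g$ have indices $3\le i\le(m-3-\spn(g))/2$. So at most $\max\{0,m-7-\spn(g)\}\le m-6-\spn(g)$ chords are assigned to $g$. Move the excess of each of them to the term of $g$ in \eqref{total}. That term remains at most $m-7$, and we conclude that
$$|T|\le(m-7)\kappa+10|X|+15|X|.$$
Lemma \ref{main} is proved. \hfill$\blacksquare$

\subsection{Upper bound}\label{upper}

Let $m\ge5$. Consider a connected $C_m$-free graph $B$ with a \textit{root} $w$ and a non-empty set of \textit{ports} in $V(B)\setminus\{w\}$. Let $B^+$ be obtained from $B$ by attaching a new leaf to every port. We call $B$ a \textit{gadget} if
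\begin{enumerate}
\item[(G1)] any two new leaves are linked in $B^+$;
\item[(G2)] every vertex of $B^+-w$ is joined to $w$ by paths of lengths $\lfloor\frac{m-1}2\rfloor$ and $\lceil\frac{m-1}2\rceil$.
\end{enumerate}
A port is \textit{free} if its leaf is linked to $w$. Let $q(B)$ and $f(B)$ be the numbers of ports and of free ports, and let $c(B)=e(B)-|V(B)|+1$. Put $k=5$ if $m=6$, and $k=1$ otherwise.

\begin{lemma}\label{embed}
Let $B_1,\ldots,B_t$ be fixed gadgets, and let the constants $\beta_1,\ldots,\beta_t\ge0$ satisfy $\sum_i\beta_iq(B_i)\ge1$ and $\sum_i\beta_if(B_i)\ge p^k$. Then whp
$$\sat(G(n,p),C_m)\le n+\Bigl(\sum_i\beta_ic(B_i)+o(1)\Bigr)N.$$
\end{lemma}

We first deduce the upper bound in Theorem \ref{th1}. The argument works for all $m\ge10$ except $m=12$.

Let $b=\lfloor\frac{m-4}2\rfloor$, so that $2b-1$ is the largest odd number not exceeding $m-5$. Take a copy of $K_{b,b}$ and two of its vertices $u,v$ in different parts. Add three vertices $w,u',v'$ and the triangles $wuu'$ and $wvv'$. Call the resulting graph $Q$. Next, join $u$ and $v$ by $K\ge2$ new internally disjoint paths of length $\ell=m-6$. For $1\le i\le\ell-1$, put
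$$h_i=1\ \text{ if }i\equiv\lfloor\ell/2\rfloor\pmod 2,\qquad h_i=2\ \text{ otherwise}.$$
On each new path, consider the vertex in position $i$, counted from $u$. If $h_i=1$, declare it a port. If $h_i=2$, attach a pendant vertex to it and declare that vertex a port. This defines $B$, with root $w$. In $B^+$, the leaf in position $i$ is at distance $h_i$ from its path.

\textit{$B$ is $C_m$-free.} The graph $Q$ has at most $m-1$ vertices. A $u$--$v$ path in $Q$ has odd length or length at most $4$. Its length is never $6$, so a cycle using exactly one new path is not a $C_m$. A cycle using two new paths has length $2m-12\ne m$.

\textit{Condition} (G1). Take two leaves in positions $i\le j$, on the same path or on different paths. Join the first to $u$ and the second to $v$ by disjoint paths of lengths $h_i+i$ and $h_j+\ell-j$. To link the leaves, we need a $u$--$v$ path in $Q$ of length $5-h_i-h_j+j-i$. This number is odd and lies in $[1,m-5]$, so such a path exists in $K_{b,b}$.

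\textit{Condition} (G2). Within $K_{b,b}$, every vertex has paths of all odd lengths up to $2b-1$ to the one of $u,v$ lying in the opposite part. Adding one or two edges, we get paths to $w$ of all lengths in $[2,2b+1]$, where $2b+1\ge m-4$. For $u$ and $v$, the length $1$ is also available. For $u'$ and $v'$, we get all lengths in $[3,2b+2]$ by first stepping to $u$ or $v$ respectively. By the choice of $h_i$, every vertex of $B^+$ outside $Q$ is within distance $\lfloor\frac{m-3}2\rfloor$ of $\{u,v\}$. Condition (G2) follows.

\textit{All ports are free.} Follow the path of a leaf to the farther of $u,v$. This takes between $3$ and $m-5$ edges, so the path extends inside $Q$ to a path of length $m-1$ ending at $w$.

Thus $B$ is a gadget with $q(B)=f(B)=K(m-7)$ and $c(B)=K+c(Q)$. Applying Lemma \ref{embed} with $\beta_1=1/q(B)$ and arbitrarily large $K$, we obtain that whp $\sat(G(n,p),C_m)\le n+(1+o(1))\frac N{m-7}$.

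\medskip
\noindent\textbf{Proof of Lemma \ref{embed}.}
After an arbitrarily small increase of the $\beta_i$, we may assume that they are positive and that both inequalities are strict. Let $M=\lceil n/\ln^{3/2}n\rceil=o(N)$, and take $\alpha$ from Lemma \ref{standard}.

Expose the edges among the first $\lfloor\sqrt n\rfloor$ vertices. Whp they contain a $k$-clique $W$. For each $w\in W$ and each $i$, fix $\Theta(n)$ sets of $|V(B_i)|-1$ of the other vertices, with all these sets disjoint. Expose the edges inside each set and all edges at $W$. By Chernoff's bound, whp for each $w$ and $i$ a linear number of the sets induce, together with $w$, a copy of $B_i$ rooted at $w$. Keep $\lceil\beta_in/(k\alpha)\rceil$ \textit{main} copies and $2M$ \textit{spare} copies. Let $U$ be the set of vertices outside all kept copies. Then $|U|=n-o(n)$, and no edge between $U$ and a non-root vertex of a kept copy has been exposed.

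Send every vertex of $U$ to a uniformly random non-neighbor in $W$, or to a uniformly random vertex of $W$ if it has no such non-neighbor. Whp every $w\in W$ receives $(1/k+o(1))n$ vertices, and $(p^k/k+o(1))n$ of them are adjacent to $w$. So we can split the vertices sent to $w$ into sets $U(w,i,y)$, where $y$ runs over the ports of $B_i$, such that $|U(w,i,y)|\le\beta_in/k$ and $U(w,i,y)$ contains neighbors of $w$ only if $y$ is free. Expose the edges inside $U$.

We cover $U$ greedily, as in \cite{Bol}. Say that a vertex of $U$ \textit{suits} a port of a kept copy if this port is its only neighbor among the non-root vertices of the copy. This has probability at least some constant $\eta>0$. Process the main copies one by one, exposing their edges to $U$. For a copy of $B_i$ rooted at $w$ and each of its ports $y$, do the following if at least $M$ vertices of $U(w,i,y)$ are still unattached. With probability $1-e^{-\Omega(M)}$, at least $\eta M/2\ge n/\ln^2n$ of these vertices suit $y$. Choose among them an independent set of size $\alpha$, and attach its vertices to $y$ as leaves. By Lemma \ref{standard} and the union bound, whp all steps succeed.

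By the choice of the number of main copies, fewer than $M$ vertices of each $U(w,i,y)$ now remain. Take them one at a time. Attach each to the port $y$ of a spare copy of $B_i$ rooted at $w$, chosen so that the vertex suits this port and the port has no leaf yet. A step fails with probability at most $(1-\eta)^M$, so whp all of $U$ is attached.

Let $H$ consist of the clique $W$, the kept copies and the attaching edges. Then
$$e(H)=n+\sum_i\beta_ic(B_i)\frac n\alpha+O(M),$$
as required. Every cycle of $H$ lies in $W$ or in one copy, so $H$ is $C_m$-free. Regard the leaves as belonging to their copies, and consider an edge of $G(n,p)$ that is not in $H$.
\begin{itemize}
\item Suppose that both ends belong to one copy. By construction, they are either leaves at different ports, or the root and a leaf at a free port. In both cases they are linked.
\item Suppose that the ends are non-root vertices of different copies with the same root. Then they are linked through the root by (G2).
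\item In the remaining case $m=6$, one end is a non-root vertex of a copy rooted at some $w$, and the other end belongs to a copy rooted at some $w'\ne w$. Go from the first end to $w$ in two steps. If the other end is $w'$, continue by a path of length $3$ in $W$. Otherwise continue by the edge $ww'$ and a path of length $2$.
\end{itemize}
So $H$ is $C_m$-saturated in $G(n,p)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{th2}}\label{s2}

In this section $m\in\{5,6\}$. Put $\theta=p^k$, so that $\theta=p$ for $m=5$ and $\theta=p^5$ for $m=6$.

\subsection{Lower bound}

We use $G,H,F,X$ from the beginning of Section \ref{lower}. Now a regular vertex is a child of its foot, and the foot has a neighbor in $X$. Let $A$ be the set of feet of regular vertices. A vertex has at most $2L$ children, so $|A|\ge(1-o(1))N$. For each $a\in A$, fix a child $a^+$.

For a component $C$ of $F-X$, let $\kappa(C)$ be the number of edges of $F$ meeting $C$ minus the number of vertices of $C$. Then $\kappa(C)\ge|A\cap C|-1$. Call $C$ \textit{tight} if equality holds. If $\tau$ is the number of tight components, then
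\begin{equation}\label{tight}
e(H)-n\ge\sum_C\kappa(C)-|X|\ge|A|-\tau-o(N).
\end{equation}
A tight component $C$ is a tree, each $a\in A\cap C$ has a unique neighbor $\omega(a)$ in $X$, and no other vertex of $C$ has a neighbor in $X$. In particular, all leaves of $C$ belong to $A$.

\begin{claim}\label{hubs}
There is a clique $W\subseteq X$ of $H$ with $|W|\le k$ such that all but at most $n^{0.9}$ tight components have no neighbor in $X\setminus W$.
\end{claim}

\begin{proof}
Let $a,b\in A$ lie in different tight components, and let $\{a^+,b^+\}$ be good. Then some $a$--$b$ path of length $m-3$ meets $X$. For $m=5$, this means that $\omega(a)=\omega(b)$. For $m=6$, either $\omega(a)\omega(b)\in E(H)$, or, up to exchanging $a$ and $b$, the path is $a\,a'\,\omega(b)\,b$ with $a'$ in the component of $a$.

Let $W$ be the set of vertices of $X$ that are adjacent to at least $n^{2/3}$ tight components. Suppose that more than $n^{0.9}$ tight components contain a vertex $a\in A$ with $\omega(a)\notin W$. Select one such vertex in each of them, and choose six selected vertices at random. For two chosen vertices $a,b$, the pair $\{a^+,b^+\}$ is bad with probability $O(n^{1.1-1.8})$ by Claim \ref{bad}. Also, $\omega(b)$ is adjacent to the component of $a$ with probability $O(n^{2/3-0.9})$. So some choice avoids all these events. For $m=5$ this is a contradiction. For $m=6$ it gives a $K_6$ in $H$, which is also impossible.

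Now let $w,w'\in W$ be distinct. If $m=6$, at most one component contains the middle edge of a $w$--$w'$ path of length $3$, since $H$ is $C_6$-free; we ignore this component. Choose $\lfloor n^{2/3}/3\rfloor$ vertices $a$ with $\omega(a)=w$ and as many vertices $b$ with $\omega(b)=w'$, all in different tight components. By Claim \ref{bad}, some pair $\{a^+,b^+\}$ is good. For $m=5$ this is impossible, so $|W|\le1$. For $m=6$ it gives $ww'\in E(H)$. Then $W$ is a clique, and $|W|\le5$.
\end{proof}

Call a tight component $C$ \textit{typical} if $C\subseteq A$, the function $\omega$ is constant on $C$ with value in $W$, and the tree $C$ has diameter $1$ or $2$ when $m=5$, and diameter $3$ when $m=6$.

\begin{claim}\label{typical}
All but $O(n^{0.9})$ tight components are typical.
\end{claim}

\begin{proof}
Discard the tight components that have a neighbor in $X\setminus W$ or a vertex at distance at least $3$ from $X$. By Claims \ref{bad} and \ref{hubs}, there are $O(n^{0.9})$ of them.

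Call adjacent vertices $a,a'\in A$ of a tight component \textit{partners} if $\omega(a)=\omega(a')$. Suppose that, for some $w\in W$, at least $n^{2/3}$ tight components contain a vertex $a$ with $\omega(a)=w$ and no partner. By Claim \ref{bad}, there are two such vertices $a,b$ in different components for which $\{a^+,b\}$ is good (if $m=5$) or $\{a^+,b^+\}$ is good (if $m=6$). Then some $a$--$b$ path of length $3$ meets $X$. One of its inner vertices is $w$ and the other is a partner of $a$ or $b$, a contradiction. So, after discarding $O(n^{2/3})$ further components, every vertex of $A$ in a remaining component $C$ has a partner.

Suppose that the graph of the partner relation on $A\cap C$ is disconnected. Take $a,b$ in different components of this graph at the least possible distance $j$ in $C$. Every vertex of $C$ is in $A$ or has a neighbor in $A\cap C$, so $j\le3$. No inner vertex of the $a$--$b$ path in $C$ belongs to $A$. Hence we may extend this path by a partner at neither, one or both of its ends.
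\begin{itemize}
\item If $\omega(a)=\omega(b)$, then $j\ge2$, and we get cycles of lengths $j+2$, $j+3$, $j+4$.
\item If $\omega(a)\ne\omega(b)$, then $m=6$, and the edge $\omega(a)\omega(b)$ gives cycles of lengths $j+3$, $j+4$, $j+5$.
\end{itemize}
In both cases $H$ contains a $C_m$. So the partner graph is connected. It contains all leaves of $C$, and therefore it equals $C$. Thus $C\subseteq A$, and some $w\in W$ is adjacent to all vertices of $C$. As $H$ is $C_m$-free, the diameter of $C$ is between $1$ and $m-3$.

It remains to discard stars when $m=6$. Every path from the center of such a star to $w$ has length at most $2$. So the centers of two stars with the same $w$ are unlinked, and by Claim \ref{bad} there are $O(n^{2/3})$ stars.
\end{proof}

Call a vertex $a$ of a typical component $C$ \textit{blocked} if all vertices of $C$ are within distance $m-4$ of $a$ in $C$. The children of a blocked vertex $a$ are not linked to $\omega(a)$, so they are not adjacent to $\omega(a)$ in $G$. By Lemma \ref{standard}, at least $(\theta-o(1))n$ regular vertices are adjacent in $G$ to all of $W$. Their feet are not blocked. Hence, if $\sigma$ is the number of blocked vertices,
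\begin{equation}\label{blocked}
|A|-\sigma\ge(\theta-o(1))N.
\end{equation}

Let $m=5$. A typical component is either an edge with both ends blocked, or a larger star with a blocked center. So $\tau\le\sigma+o(N)$ and $4\tau\le|A|+\sigma+o(N)$. By \eqref{tight} and \eqref{blocked},
$$e(H)-n\ge\max\left\{|A|-\sigma,\ \frac{|A|}2+\frac{|A|-\sigma}4\right\}-o(N)\ge\left(\max\left\{p,\frac{2+p}4\right\}-o(1)\right)N.$$

Let $m=6$. A typical component has at least four vertices, and two of them are blocked. So $4\tau\le|A|+o(N)$ and $2\tau\le\sigma+o(N)$. Therefore
$$e(H)-n\ge\max\left\{\frac{3|A|}4,\ \frac{|A|}2+\frac{|A|-\sigma}2\right\}-o(N)\ge\left(\max\left\{\frac34,\frac{1+p^5}2\right\}-o(1)\right)N.$$

\subsection{Upper bound}

For a graph $J$, let $\widehat J$ be obtained by joining a root $w$ to all vertices of $J$, and declare all vertices of $J$ to be ports. Let $P_j$ be the path on $j$ vertices. The graphs $\widehat J$ below have fewer than $m$ vertices, so they are $C_m$-free.

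Let $m=5$. In $\widehat{P_2}$, $\widehat{P_3}$ and $\widehat{C_3}$, every port is joined by paths of length $2$ to $w$ and to every other port. So these graphs are gadgets. A port is free if it is an end of a $P_3$ in $J$. The triples $(c,q,f)$ are therefore $(1,2,0)$, $(2,3,2)$ and $(3,3,3)$. Apply Lemma \ref{embed} with
$$(\beta_1,\beta_2,\beta_3)=\begin{cases}\left(\frac{2-3p}4,\ \frac p2,\ 0\right),&p\le\frac23,\\[1mm] \left(0,\ 1-p,\ p-\frac23\right),&p>\frac23.\end{cases}$$
Then $\sum\beta_ic(B_i)$ equals $\frac{2+p}4$ and $p$ respectively.

Let $m=6$. In $\widehat{P_4}$, and hence in $\widehat{C_4}$, any two ports are joined by a path of length $3$, and every port is joined to $w$ by paths of lengths $1$, $2$ and $3$. So these graphs are gadgets. A port is free if it is an end of a $P_4$ in $J$. The triples $(c,q,f)$ are $(3,4,2)$ and $(4,4,4)$. Apply Lemma \ref{embed} with
$$(\beta_1,\beta_2)=\begin{cases}\left(\frac14,\ 0\right),&\theta\le\frac12,\\[1mm] \left(\frac{1-\theta}2,\ \frac{2\theta-1}4\right),&\theta>\frac12.\end{cases}$$
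Then $\sum\beta_ic(B_i)$ equals $\frac34$ and $\frac{1+\theta}2$ respectively. Theorem \ref{th2} is proved.

\section{Proof of Theorem \ref{th3}}\label{s3}

The lower bound follows from the first inequality of Lemma \ref{main}, applied as in Section \ref{lower}. The upper bound for $m\ge10$, $m\ne12$, was proved in Section \ref{upper}.

For the other four values of $m$, we again join two vertices $u,v$ of a fixed graph $Q$ by $K\ge2$ new paths, now of length $\ell=\rho_m+1$. In each case $2\ell\ne m$, $|V(Q)|<m$, and $Q$ has no $u$--$v$ path of length $m-\ell$. So the resulting graph is $C_m$-free. We check that it is a gadget with $K\rho_m$ ports, all of them free. Lemma \ref{embed} with large $K$ then completes the proof.

Let $m\in\{7,8,9\}$, so that $\ell\in\{3,4\}$. Take $Q=K_{m-\ell}$ with distinct vertices $u,v,w$, and let all inner vertices of the new paths be ports. Leaves in positions $i\le j$ are linked using a $u$--$v$ path in $Q$ of length $m-3-\ell+j-i\in[1,m-\ell-1]$. Condition (G2) holds because $m-\ell-1\ge\lceil\frac{m-1}2\rceil$ and every vertex outside $Q$ is within distance $1+\lfloor\ell/2\rfloor\le\lfloor\frac{m-3}2\rfloor$ of $\{u,v\}$. There are $u$--$w$ paths of all lengths in $[1,m-\ell-1]$ inside $Q$, and of all lengths in $[\ell+1,m-2]$ through any prescribed new path. These intervals cover $[1,m-2]$, so all ports are free.

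Let $m=12$, so that $\ell=5$. Repeat the construction of Section \ref{upper} with this $\ell$, replacing $K_{b,b}$ by $K_{4,3}$ and taking both $u$ and $v$ in the larger part. The $u$--$v$ paths in $Q$ have lengths $2,3,4,6$. Leaves in positions $i\le j$ need the length $6-h_i-h_j+j-i\in\{2,4,6\}$, so (G1) holds. Inside $Q$, the vertices $u$ and $v$ have paths to $w$ of all lengths in $[1,8]$, and every other non-root vertex has such paths of lengths $5$ and $6$. Every vertex outside $Q$ is within distance $4$ of $\{u,v\}$, so (G2) holds. Finally, each leaf reaches the farther of $u,v$ along its own path in $3$ to $6$ steps, so all ports are free. Theorem \ref{th3} is proved.

\begin{thebibliography}{99}

\bibitem{Bar} C. Barefoot, L. Clark, R. Entringer, T. Porter, L. Sz\'ekely, Zs. Tuza, Cycle-saturated graphs of minimum size, \textit{Discrete Math.} 150 (1996), 31--48.

\bibitem{Bol} B. Bollob\'as, The chromatic number of random graphs, \textit{Combinatorica} 8 (1988), 49--55.

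\bibitem{Chen} Y.-C. Chen, Minimum $C_5$-saturated graphs, \textit{J. Graph Theory} 61 (2009), 111--126.

\bibitem{DSZ} Yu. Demidovich, A. Skorkin, M. Zhukovskii, Cycle saturation in random graphs, \textit{SIAM J. Discrete Math.} 37 (2023); arXiv:2109.05758.

\bibitem{DZ} S. Demyanov, M. Zhukovskii, Tight concentration of star saturation number in random graphs, \textit{Discrete Math.} 346 (2023), 113572.

\bibitem{DHZ} S. Diskin, I. Hoshen, M. Zhukovskii, A jump of the saturation number in random graphs?, \textit{Random Structures Algorithms} 66 (2025), e70009.

\bibitem{EHM} P. Erd\H{o}s, A. Hajnal, J. W. Moon, A problem in graph theory, \textit{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{FK} Z. F\"uredi, Y. Kim, Cycle-saturated graphs with minimum number of edges, \textit{J. Graph Theory} 73 (2013), 203--215.

\bibitem{JLR} S. Janson, T. \L uczak, A. Ruci\'nski, \textit{Random Graphs}, Wiley, 2000.

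\bibitem{KS} D. Kor\'andi, B. Sudakov, Saturation in random graphs, \textit{Random Structures Algorithms} 51 (2017), 169--181.

\bibitem{LSWZ} Y. Lan, Y. Shi, Y. Wang, J. Zhang, The saturation number of $C_6$, \textit{Discrete Math.} 348 (2025), 114504.

\bibitem{MMTZ} M. Miralaei, A. Mohammadian, B. Tayfeh-Rezaie, M. Zhukovskii, Saturation numbers of bipartite graphs in random graphs, arXiv:2304.07731.

\bibitem{MPT} A. Mohammadian, M. Poursoltani, B. Tayfeh-Rezaie, On saturation numbers of complete multipartite graphs and even cycles, arXiv:2506.09767.

\bibitem{MT} A. Mohammadian, B. Tayfeh-Rezaie, Star saturation number of random graphs, \textit{Discrete Math.} 341 (2018), 1166--1170.

\bibitem{Oll} L. T. Ollmann, $K_{2,2}$-saturated graphs with a minimal number of edges, \textit{Proc. 3rd Southeastern Conference on Combinatorics, Graph Theory, and Computing} (1972), 367--392.

\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, \textit{Mat. Sbornik} 24 (1949), 163--188.

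\end{thebibliography}

\end{document}
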